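\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\id{{\rm id}}
\def\e{\varepsilon}

\begin{document}
\title[Automorphisms with irrational speed]{On automorphisms of shifts of finite type with irrational speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the speed at which an automorphism of a shift of finite type propagates information. We prove that every infinite irreducible shift of finite type has an automorphism for which this speed is irrational. In fact, any positive real number computable in polynomial time, such as $\sqrt 2$ or $\pi$, can be prescribed. It follows that a $\Z^2$-action containing a shift of finite type can have an expansive component bounded by lines of irrational slope, and that a reversible cellular automaton on two symbols can have irrational maximal Lyapunov exponents. This answers a question raised in several forms by Boyle, by Nasu, and by Cyr, Franks and Kra. The speed is computed from the action of the automorphism on asymptotic pairs, which we desubstitute through an infinite sequence of automorphisms of full shifts, each simulating the next.
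\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\phi$ of a subshift $(X,\sigma)$ generates, together with the shift map, an action of $\Z^2$. Each point $x\in X$ then has a space-time diagram, whose row of index $t$ is $\phi^t x$. A line in the plane is {\em expansive} if every diagram is determined by its restriction to a strip of fixed width around that line. The nonzero vectors spanning expansive lines form an open set, whose connected components are the {\em expansive components} of the action.

These notions are due to M. Boyle and D. Lind \cite{BL}, who showed that many dynamical properties are constant, or vary regularly, inside a component. They also proved that any closed set of at least two lines is the set of nonexpansive lines of some $\Z^2$-action, and M. Hochman \cite{Ho} settled the case of a single line. P. Guillon and C. Zinoviadis \cite{Zi} obtained the effective counterpart of these results for two-dimensional shifts of finite type. These constructions do not provide an action one of whose elements is a one-dimensional shift of finite type.

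Much less is known when $(X,\sigma)$ is itself of finite type, which includes the case of reversible cellular automata. The component containing $\sigma$ is then governed by the largest speeds at which $\phi$ and $\phi^{-1}$ carry information, that is, by the maximal versions of the Lyapunov exponents of M. Shereshevsky \cite{Sh}. P. Guillon and V. Salo \cite{GS} found automorphisms of full shifts of infinite order and speed zero, and J. Kopra \cite{Ko} proved that no algorithm approximates the exponents from the local rule. To our knowledge, no irrational value has been exhibited.

Whether such a value exists has been asked several times. Boyle's list of open problems asks if an expansive component can have a boundary line of irrational slope when some element of the action is a shift of finite type \cite[Section 11]{Bo}. V. Cyr, J. Franks and B. Kra \cite{CFK} ask the same about the edges of the light cone of an automorphism of a shift of finite type. M. Nasu \cite[Section 1]{Na} observes that irrational limits of resolving directions, which he calls limits of type III, occur for general subshifts, and he leaves open the case of shifts of finite type.

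In Theorem \ref{theo:main} of Section \ref{sec:main} we show that irrational values do occur, and that they occur on every infinite irreducible shift of finite type. Given a real number $\lambda>0$ computable in polynomial time, we build an automorphism whose maximal Lyapunov exponents equal $\lambda$ and for which the expansive component of $\sigma$ is the cone $\{(i,t);\ i>\lambda|t|\}$. On suitable full shifts the two sides of the cone can be chosen independently (Corollary \ref{cor:two}).

Our approach has a point in common with the work of S. Donoso, F. Durand, A. Maass and S. Petite \cite{DDMP}. They study an automorphism through its action on asymptotic pairs, and for bijective substitutions they describe these pairs by showing that each one is the image of another asymptotic pair under the substitution. In their setting there are finitely many asymptotic components, and this forces rational speeds. We work on a full shift, with a different substitution and a different automorphism at each level. Now most asymptotic pairs cannot be desubstituted. The point is to arrange that every obstruction to desubstitution is a wall that information never crosses, and to prove that such walls do not increase the speed (Lemma \ref{lem:walls}). The speeds at consecutive levels then satisfy an affine relation, and the infinite sequence of these relations has $\lambda$ as its solution.

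The levels are constructed in Section \ref{sec:tower}. The idea of reaching an irrational direction by an infinite sequence of slowed simulations is Hochman's \cite{Ho}. Describing such a sequence by a finite rule through a fixed point argument goes back to P. G\'acs \cite{Ga} and to B. Durand, A. Romashchenko and A. Shen \cite{DRS}, and the two ideas were combined in \cite{Zi}. In \cite{Ho,Zi}, configurations that are badly formed at some level are removed from the space. We cannot remove them, and what is new here is a simulation that is reversible on all configurations and whose speed is controlled on all of them.

We do not determine the whole set of possible speeds. This and a related question are discussed in the last section.

\section{Preliminaries and notation}

\subsection{Subshifts and their automorphisms}
We refer to \cite{LM} for symbolic dynamics. For a finite alphabet $\cA$, the shift map of $\cA^\Z$ is given by $(\sigma x)_i=x_{i+1}$. A {\em subshift} is a nonempty closed set $X\subseteq \cA^\Z$ with $\sigma X=X$. Every shift of finite type is conjugate to an {\em edge shift}, the set of bi-infinite paths in a finite directed graph. It is irreducible if the graph can be taken strongly connected.

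We write ${\rm Aut}(X,\sigma)$ for the group of homeomorphisms of $X$ commuting with $\sigma$. The {\em range} $\rho(\phi)$ of $\phi\in{\rm Aut}(X,\sigma)$ is the least integer $R\ge0$ such that $(\phi x)_0$ depends only on $x_{-R}\ldots x_R$. It is finite by the Curtis-Hedlund-Lyndon theorem.

\subsection{Asymptotic pairs, speed and gliders}\label{subsec:speed}
Two different points $x,y\in X$ form a {\em left asymptotic pair} if they agree on some interval $(-\infty,p)$. Its {\em branching point} $b^-(x,y)$ is the least site where they differ. {\em Right asymptotic pairs} and their branching points $b^+(x,y)$ are defined symmetrically. Automorphisms preserve both kinds of pairs. We set
$$
D(\phi)=\sup |b^\pm(\phi x,\phi y)-b^\pm(x,y)|,
$$
where the supremum runs over pairs of both kinds, and is $0$ if there are none. We have
$$
D(\phi)=D(\phi^{-1})\le\max\{\rho(\phi),\rho(\phi^{-1})\}
\quad\text{and}\quad D(\phi\psi)\le D(\phi)+D(\psi).
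$$
Hence we may define the {\em speed} of $\phi$ by
$$
s(\phi)=\lim_{t\to+\infty}\frac{D(\phi^t)}{t}=\inf_{t\ge1}\frac{D(\phi^t)}{t}.
$$
When $X$ is infinite, the {\em maximal Lyapunov exponents} are the one-sided analogues
$$
\Lambda^\pm(\phi)=\lim_{t\to+\infty}\frac1t\,\sup_{(x,y)}\ \pm\bigl(b^\pm(\phi^tx,\phi^ty)-b^\pm(x,y)\bigr).
$$
Up to sign conventions, they give the two edges of the light cone of \cite{CFK}.

A {\em glider of velocity $v\in\R$} is a pair of different points $x,y$ for which there is a constant $c$ such that, for every $t\in\Z$, the points $\phi^tx$ and $\phi^ty$ agree outside $[vt-c,vt+c]$. We denote by $V(\phi)$ the set of velocities of gliders. Clearly
\begin{equation}\label{eq:order}
-s(\phi)\le-\Lambda^-(\phi)\le v\le\Lambda^+(\phi)\le s(\phi)\qquad\text{for all } v\in V(\phi).
\end{equation}

The following facts are immediate from the definitions and will be used freely.
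\begin{itemize}
\item A conjugacy moves branching points by a bounded amount, so it preserves $s$, $\Lambda^\pm$ and $V$.
\item For $k\in\Z$ we have $s(\phi^k)=|k|s(\phi)$ and $V(\phi^k)\supseteq kV(\phi)$.
\item We have $s(\sigma^{-1}\phi)\le 1+s(\phi)$ and $V(\sigma^{-1}\phi)=1+V(\phi)$.
\item We have $s(\phi\times\psi)=\max\{s(\phi),s(\psi)\}$ and $V(\phi\times\psi)\supseteq V(\phi)\cup V(\psi)$.
\item Reading an automorphism of $\cA^\Z$ as an automorphism of $(\cA^k)^\Z$ divides the speed and the velocities by $k$.
\end{itemize}

\subsection{Expansive lines}
The {\em diagram} of $x\in X$ is the map $(i,t)\mapsto(\phi^tx)_i$ on $\Z^2$. For $v\in\R$, the line $i=vt$ is {\em expansive} if there is $w>0$ such that two points whose diagrams agree on $\{(i,t);\ |i-vt|\le w\}$ are equal. The horizontal line is always expansive, and the {\em expansive component of $\sigma$} is the one containing $(1,0)$. We denote by $N(\phi)$ the set of $v\in\R$ for which the line $i=vt$ is not expansive. This set is closed \cite[Lemma 3.4]{BL} and invariant under conjugacy.

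Statements like the next one can be found in \cite{CFK,Na}. We include the short proof.

\begin{lem}\label{lem:lines}
Let $\phi$ be an automorphism of an edge shift $(X,\sigma)$. Then $\rho(\phi)\le D(\phi)$ and
$$V(\phi)\subseteq N(\phi)\subseteq[-s(\phi),s(\phi)].$$
\end{lem}

\begin{proof}
Suppose $x$ and $y$ agree on $[-D(\phi),D(\phi)]$. Let $z\in X$ be equal to $x$ on $(-\infty,0]$ and to $y$ on $[0,+\infty)$. Then $\phi z$ agrees with $\phi x$ on $(-\infty,0]$ and with $\phi y$ on $[0,+\infty)$. So $(\phi x)_0=(\phi y)_0$, which gives the first assertion.

By shifting a glider of velocity $v$ far enough, we get two different points whose diagrams agree on any given strip around $i=vt$. Thus $V(\phi)\subseteq N(\phi)$.

Let $|v|>s(\phi)$ and $w=\rho(\phi)+|v|+1$, and suppose that the diagrams of $x$ and $y$ agree where $|i-vt|\le w$. Let $z^{(t)}\in X$ be the point equal to $\phi^tx$ at the sites $i\le vt+w$ and to $\phi^ty$ at the sites $i\ge vt-w$. The choice of $w$ gives $\phi z^{(t)}=z^{(t+1)}$, so $z^{(t)}=\phi^tz$ with $z=z^{(0)}$. If $z\ne x$, then $b^-(\phi^tx,\phi^tz)>vt$ for all $t\in\Z$. Letting $vt$ tend to $+\infty$ we get $s(\phi)\ge|v|$, a contradiction. So $z=x$, and symmetrically $z=y$.
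\end{proof}

\subsection{Computability and circuits}\label{subsec:comp}
A real number $\lambda$ is {\em computable in polynomial time} if some algorithm produces a rational number within $2^{-k}$ of $\lambda$ in time polynomial in $k$. Real algebraic numbers, $\pi$ and $\log 3/\log 2$ have this property.

Our Turing machines have one tape, leave their output at the beginning of it, and stay still after halting. We use the recursion theorem in the following form (see \cite[Section 6.1]{Si}): given an algorithm with two inputs, there is a machine $e$ which, on input $u$, first writes its own description and then runs the algorithm on $(e,u)$. In particular, if the algorithm takes polynomial time for each fixed value of its first input, then $e$ runs in polynomial time.

A {\em gate} on a row of bits is a permutation of $\{0,1\}^3$ applied at three different positions. It is {\em local} if these positions are consecutive. A {\em circuit} is a finite list of gates, applied one after the other, and its {\em length} is the number of gates.

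\section{Automorphisms with prescribed speed}\label{sec:main}

Our main result is the following.

\begin{theo}\label{theo:main}
Let $(X,\sigma)$ be an infinite irreducible shift of finite type and let $\lambda>0$ be computable in polynomial time. There exists $\phi\in{\rm Aut}(X,\sigma)$ such that:
\begin{enumerate}
\item $\min N(\phi)=-\lambda$ and $\max N(\phi)=\lambda$, so the expansive component of $\sigma$ is $\{(i,t)\in\R^2;\ i>\lambda|t|\}$;
\item $\Lambda^\pm(\phi)=\Lambda^\pm(\phi^{-1})=s(\phi)=\lambda$ and $\displaystyle\lim_{t\to+\infty}\rho(\phi^t)/t=\lambda$.
\end{enumerate}
\end{theo}

Take for instance $X=\{0,1\}^\Z$ and $\lambda=\sqrt2$. Statement (1) answers the question of Boyle and Statement (2) the one of Cyr, Franks and Kra. By \cite[Theorem 11.8]{Na}, the finite endpoint of the right-unbounded interval of expansive directions is one of Nasu's limits of resolving directions. So Statement (1) also shows that limits of type III occur for shifts of finite type.

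Some hypothesis on $\lambda$ is unavoidable, since there are only countably many automorphisms of shifts of finite type. Notice also the contrast with infinite minimal subshifts of linear complexity. There, by \cite[Theorem 3.1]{DDMP}, some positive power of $\phi$ is a power of $\sigma$, and so $N(\phi)$ consists of one rational number.

\subsection{Walls and desubstitution of asymptotic pairs}
Let $\psi$ be an automorphism of a subshift $(X,\sigma)$. Suppose that a set $\Delta(x)\subseteq\Z$ is attached to each $x\in X$, whose indicator sequence is the image of $x$ under a sliding block code. We call $\Delta$ a {\em system of walls} for $\psi$ if:
\begin{enumerate}[(W1)]
\item $\Delta(\psi x)=\Delta(x)$ for all $x\in X$;
\item whenever $q\in\Delta(x)\cap\Delta(y)$ and $x,y$ agree on $(-\infty,q)$, the points $\psi x,\psi y$ agree there, and so do $\psi^{-1}x,\psi^{-1}y$; the same holds for $[q,+\infty)$.
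\end{enumerate}
One should think of the wall $q$ as standing between the sites $q-1$ and $q$.

\begin{lem}\label{lem:walls}
Let $\Delta$ be a system of walls for $\psi$ and assume that $Y=\{x\in X;\ \Delta(x)=\emptyset\}$ is nonempty. Then $s(\psi)=s(\psi|_Y)$.
\end{lem}

\begin{proof}
The set $Y$ is a $\psi$-invariant subshift, and $s(\psi)\ge s(\psi|_Y)$ is clear. Fix $K\ge1$ and put $d=D(\psi^K|_Y)$. Let $\theta$ be either $\psi^K$ or $\psi^{-K}$.

We claim that there is $L$ with the following property: if $x,y\in X$ agree on $(-\infty,p)$ and have no wall in $[p-L,p+L]$, then $\theta x$ and $\theta y$ agree on $(-\infty,p-d)$. Otherwise there is a counterexample with $p=0$ for each $L$, and its images differ somewhere in the finite set $[-\rho(\theta),-d)$. A limit of these counterexamples is a pair of points of $Y$ that agree on $(-\infty,0)$ and whose images differ to the left of $-d$. This contradicts the definition of $d$.

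Now let $x,y\in X$ be any left asymptotic pair, with branching point $p$. If $c$ is a radius of the code defining $\Delta$, then $x$ and $y$ have the same walls in $(-\infty,p-c)$. Let $q$ be the last of these walls, or $q=-\infty$ if there is none. By (W1) and (W2), for every $j\ge0$ the points $\theta^jx$ and $\theta^jy$ agree on $(-\infty,q)$ and have no wall in $(q,p-c)$.

Set $p_j=p-c-L-1-jd$. The points $x,y$ agree on $(-\infty,p_0)$. As long as $p_j-L>q$, the claim shows that agreement of $\theta^jx,\theta^jy$ on $(-\infty,p_j)$ implies agreement of $\theta^{j+1}x,\theta^{j+1}y$ on $(-\infty,p_{j+1})$. Once $p_j-L\le q$, the wall $q$ gives agreement on $(-\infty,p_j-L)$. So for every $j\ge0$,
$$
b^-(\theta^jx,\theta^jy)\ge b^-(x,y)-jd-(2L+c+1).
$$
A displacement to the right under $\theta^j$ is a displacement to the left under $\theta^{-j}$, and right asymptotic pairs are treated symmetrically. Hence $D(\psi^{jK})\le jd+O(1)$, and $s(\psi)\le D(\psi^K|_Y)/K$. We conclude by letting $K$ tend to infinity.
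\end{proof}

In the absence of walls, our asymptotic pairs will come from a higher level, as in \cite[Lemma 3.4]{DDMP}. A map $\kappa$ from an alphabet $\cB$ to words of a fixed length is extended to $\cB^\Z$ by concatenation, the word $\kappa(u_0)$ starting at the site $0$.

\begin{lem}\label{lem:desub}
Let $\psi\in{\rm Aut}(Y,\sigma)$, $\Phi\in{\rm Aut}(\cB^\Z,\sigma)$ and $Q,T\ge1$. Let $\kappa$ be an injective map from $\cB$ to words of length $Q$ such that $\kappa(\cB^\Z)\subseteq Y$ and $\psi^T\circ\kappa=\kappa\circ\Phi$. Assume that every asymptotic pair of $Y$ is the image, under some $\sigma^i\psi^t$, of a pair of points of $\kappa(\cB^\Z)$. Then
$$
s(\psi)\le\frac QT\,s(\Phi)\qquad\text{and}\qquad V(\psi)\supseteq\frac QT\,V(\Phi).
$$
\end{lem}

\begin{proof}
Write an asymptotic pair of $Y$ as the image of $(\kappa(u),\kappa(u'))$ under $\sigma^i\psi^t$. We may take $0\le t<T$. Since $\kappa$ is injective on letters, $(u,u')$ is an asymptotic pair of the same kind. For each $j$, the branching point of $(\kappa(\Phi^ju),\kappa(\Phi^ju'))$ lies in $[Qb,Qb+Q)$, where $b$ is the branching point of $(\Phi^ju,\Phi^ju')$. Therefore
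$$D(\psi^{jT})\le QD(\Phi^j)+Q+2TD(\psi),$$
which gives the inequality. Finally, $\kappa$ maps a glider of velocity $v$ to a glider of velocity $Qv/T$. Indeed, the required bound holds at the multiples of $T$, and fewer than $T$ further steps only enlarge the constant.
\end{proof}

\subsection{Doubling an automorphism}
To insert walls in an automorphism we need to write it as a product of operations of bounded support, some of which can then be left out. This is impossible in general, already for the shift map, but it can always be done for $F\times F^{-1}$. This fact is known (see \cite{Ka}), and we use the argument of \cite{ANW}.

Given a permutation $G$ of $\cB^2$, we write $G_k$ for the map of $\cB^\Z$ that applies $G$ to the coordinates $k$ and $k+1$. If the $G_k$ commute, their product over any set of indices is well defined. It can be obtained by applying first those of even index and then those of odd index, or in the opposite order.

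\begin{lem}\label{lem:double}
Let $F\in{\rm Aut}(\cA^\Z,\sigma)$, let $r\ge1$ be a bound for $\rho(F)$ and $\rho(F^{-1})$, and put $\cB=(\cA\times\cA)^{6r}$. Let $\widehat F$ be $F\times F^{-1}$, read as an automorphism of $\cB^\Z$, and let $W$ be the exchange of the two tracks. There is an involution $G$ of $\cB^2$ such that the $G_k$ commute and
$$\widehat F=W\circ\prod_{k\in\Z}G_k .$$
The map $G$ can be computed with $O(r^2)$ evaluations of the local rules of $F$ and $F^{-1}$. Moreover, $s(\widehat F)=s(F)/6r$ and $V(\widehat F)\supseteq\pm V(F)/6r$.
\end{lem}

\begin{proof}
Let $w_j$ be the map of $\cA^\Z\times\cA^\Z$ exchanging the two tracks at the site $j$ only, and put
$$g_j=(F^{-1}\times\id)\circ w_j\circ(F\times\id).$$
The $g_j$ are commuting involutions. The map $g_j$ changes only sites in $[j-r,j+r]$, in a way that depends only on the sites in $[j-3r,j+3r]$. So the product $G_k$ of the $g_j$ with $6rk+3r\le j<6rk+9r$ is an involution involving only the sites in $[6rk,6r(k+2))$. These are the coordinates $k$ and $k+1$ of $\cB^\Z$. The product of all the $g_j$ sends $(x,y)$ to $(F^{-1}y,Fx)$, and $W$ sends this to $(Fx,F^{-1}y)$. The last assertion follows from Section \ref{subsec:speed}.
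\end{proof}

Let us say that $\phi$ {\em attains} $\lambda$ if $s(\phi)=\sup V(\phi)=\lambda$, and that it attains $\lambda$ {\em symmetrically} if in addition $\inf V(\phi)=-\lambda$. The next lemma combines doubling with the marker method of \cite{BLR}.

\begin{lem}\label{lem:rescale}
Suppose that an automorphism $F$ of a full shift attains $\lambda$. Let $a,b$ be positive integers and let $(X,\sigma)$ be an infinite irreducible shift of finite type. Then some automorphism of $(X,\sigma)$ attains $a\lambda/b$ symmetrically.
\end{lem}

\begin{proof}
Take $r,\cB,G,W$ from Lemma \ref{lem:double}. We may assume that $X$ is the edge shift of a strongly connected graph. As $X$ is infinite, some vertex carries two different first return loops $\alpha$ and $\beta$. For $m\ge1$ consider the $2^m$ loops
$$\alpha\alpha\beta\,\omega_1\ldots\omega_m,\qquad \omega_j\in\{\alpha\beta\beta,\ \beta\alpha\beta\}.$$
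They have a common length $Q=O(m)$. An overlap between two of them must respect the decomposition into first return loops. Each of them ends with $\beta$ and contains $\alpha\alpha$ only at its beginning, so two different occurrences of these words never overlap. Put $T=bQ$ and choose $m$ with $2^m\ge T\,\sharp\cB$. We select $T\,\sharp\cB$ of these words, call them {\em code words}, and identify them with $\cB\times\Z/T\Z$. The second component is the {\em clock}. Replacing code words by code words keeps a point in $X$ and does not change the set of places where code words occur.

Two adjacent occurrences of code words are {\em linked} if their clocks are equal. Define $\psi$ as follows: apply $G$ to every linked pair with clock $0$, then apply $W$ to every code word with clock $0$, and then add $1$ to all clocks. The symbols outside code words are unchanged. Each of the three steps is an automorphism of $X$.

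Let $q\in\Delta(x)$ unless the sites $q-1$ and $q$ lie in the same code word or in two linked code words. This is a system of walls for $\psi$. The set $Y$ of points without walls consists of the concatenations of code words with a common clock. Two asymptotic points of $Y$ have their code words at the same places and have the same clock. So Lemma \ref{lem:desub} applies to $\psi|_Y$, with $\kappa(u)=(u,0)$ and $\Phi=\widehat F$. Together with Lemma \ref{lem:walls} it gives
$$
s(\psi)\le\frac{\lambda}{6rb}\qquad\text{and}\qquad V(\psi)\supseteq\pm\frac{V(F)}{6rb}.
$$
By \eqref{eq:order}, $\psi^{6ra}$ attains $a\lambda/b$ symmetrically.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
Lemma \ref{lem:rescale} multiplies a speed by a rational number, and composition with $\sigma^{-1}$ adds $1$ to it. We first write $\lambda$ as the result of infinitely many such operations. This is a variant of the Engel expansion.

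\begin{lem}\label{lem:engel}
Let $\lambda>0$ be computable in polynomial time. There are positive integers $T_n$, computable in time polynomial in $n$, and positive real numbers $\mu_n$ tending to $0$, such that $\log_2T_n=n^2/2+O(n)$ and
$$
\mu_1=\lambda,\qquad \mu_n=\frac{2^n}{T_n}(1+\mu_{n+1})\quad\text{for all }n\ge1.
$$
\end{lem}

\begin{proof}
Given $\mu_n>0$, take a rational number $a_n$ within $1/2$ of $2^n/\mu_n$, and set $T_n=\lceil a_n+3/2\rceil$ and $\mu_{n+1}=2^{-n}T_n\mu_n-1$. Then $1\le T_n-2^n/\mu_n\le3$, so
$$2^{-n}\mu_n\le\mu_{n+1}\le3\cdot2^{-n}\mu_n .$$
Hence $\log_2\mu_n=-n^2/2+O(n)$ and $\log_2T_n=n^2/2+O(n)$. The number $\mu_n$ is an affine function of $\lambda$, whose coefficients are rational numbers with $O(n^3)$ binary digits, computed from $T_1,\ldots,T_{n-1}$. So $O(n^3)$ digits of $\lambda$ suffice to find $a_n$, and $T_1,\ldots,T_n$ can be computed successively in polynomial time.
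\end{proof}

Lemma \ref{lem:rescale} cannot be applied infinitely many times, because the automorphism it produces has a larger description than the one it starts from. The next proposition, proved in Section \ref{sec:tower}, overcomes this.

\begin{prop}\label{prop:tower}
Let $(T_n)_{n\ge1}$ be positive integers, computable in time polynomial in $n$, with $\log_2T_n=n^2/2+O(n)$. Put $\e_n=2^n/T_n$. There are $n_0$ and automorphisms $F_n$ of full shifts, $n\ge n_0$, such that $s(F_n)\le3$, $1\in V(F_n)$,
$$
s(F_n)\le1+\e_n\,s(F_{n+1})\qquad\text{and}\qquad V(F_n)\supseteq1+\e_nV(F_{n+1}).
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $T_n$ and $\mu_n$ from Lemma \ref{lem:engel} and $F_n$ from Proposition \ref{prop:tower}. We may assume $n_0\ge2$. Set $\lambda_n=1+\mu_n$ and, for $n\ge n_0$, $s_n=s(F_n)$ and $v_n=\sup V(F_n)$. These three sequences are bounded and $\lambda_n=1+\e_n\lambda_{n+1}$. Thus
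$$
s_n-\lambda_n\le\e_n(s_{n+1}-\lambda_{n+1})\qquad\text{and}\qquad
\lambda_n-v_n\le\e_n(\lambda_{n+1}-v_{n+1}).
$$
Since $\e_n$ tends to $0$, iterating these inequalities gives $s_n\le\lambda_n\le v_n$. By \eqref{eq:order}, $F_n$ attains $\lambda_n$ for every $n\ge n_0$.

Suppose that an automorphism of a full shift attains $\lambda_{n+1}$. Lemma \ref{lem:rescale} gives an automorphism $\psi$ of $\{0,1\}^\Z$ attaining $\e_n\lambda_{n+1}$, and then $\sigma^{-1}\psi$ attains $\lambda_n$. After finitely many such steps we have an automorphism of a full shift attaining $\lambda_2$. A last application of Lemma \ref{lem:rescale} gives $\phi\in{\rm Aut}(X,\sigma)$ attaining $\e_1\lambda_2=\lambda$ symmetrically.

The conclusions of the theorem are invariant under conjugacy, so we may assume that $X$ is an edge shift. Since $N(\phi)$ is closed, Statement (1) follows from Lemma \ref{lem:lines}. The values of the exponents follow from \eqref{eq:order}, applied to $\phi$ and to $\phi^{-1}$. Finally, for $v\in V(\phi)$ and $t\ge1$ we have $|v|t-O(1)\le\rho(\phi^t)\le D(\phi^t)$, so $\rho(\phi^t)/t$ tends to $\lambda$.
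\end{proof}

\subsection{Cones with two prescribed sides}
The symmetry in Theorem \ref{theo:main} can be removed if we are free to choose the alphabet.

\begin{cor}\label{cor:two}
Let $\alpha<\beta$ be real numbers computable in polynomial time. There is an automorphism $\phi$ of a full shift with $\min N(\phi)=\alpha$ and $\max N(\phi)=\beta$.
\end{cor}

\begin{proof}
Choose integers $p$ and $q\ge1$ with $(\alpha+\beta)/2<p/q<\beta$. Let $\psi$ be given by Theorem \ref{theo:main} for $X=\{0,1\}^\Z$ and $\lambda=q\beta-p$, and let $\phi_1$ be $\sigma^{-p}\psi$ read in blocks of length $q$. Then $N(\phi_1)=(p+N(\psi))/q$ is contained in $[\alpha,\beta]$ and contains $\beta$. In the same way, using a rational number between $\alpha$ and $(\alpha+\beta)/2$, we get $\phi_2$ with $\alpha\in N(\phi_2)\subseteq[\alpha,\beta]$. As $N(\phi_1\times\phi_2)=N(\phi_1)\cup N(\phi_2)$, we can take $\phi=\phi_1\times\phi_2$.
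\end{proof}

\section{A sequence of automorphisms, each simulating the next}\label{sec:tower}

This section contains the proof of Proposition \ref{prop:tower}. The automorphism $F_n$ will act on the full shift over
$$\cA_n=\{0,1\}^{2n^2+1},$$
and both $F_n$ and its inverse will have range at most $3$. Accordingly, we use Lemma \ref{lem:double} with $r=3$ and we put $\cB_n=(\cA_n\times\cA_n)^{18}$. Up to a shift, $F_n$ will execute a circuit for $\widehat F_{n+1}$, one gate at a time.

This definition is circular, since the circuit depends on $F_{n+1}$. So we first carry out the construction for an arbitrary Turing machine $e$, regarded as a candidate for computing the involution $G$ of the next level. The machine is chosen at the end.

\subsection{Circuits with uncontrolled workspace}
A {\em block} of level $n$ is a row of $18\cdot2^n$ bits. Its first bits hold an element of $\cB_{n+1}$, called the {\em data}; there are $O(n^2)$ of them. The next $2^n$ bits are the {\em work bits} and the remaining ones are {\em spare}. For large $n$ there are more than $2^n$ spare bits. A block is {\em clean} if all its work bits are $0$. We write $Q_n=36\cdot2^n$ for the length of two blocks.

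We say that a family of circuits indexed by $(e,n)$ is {\em explicit} if the following holds. For each $e$, the circuit is defined for all large $n$ and has length $2^{O(n)}$. Moreover, a single algorithm decides from $(e,n)$ whether it is defined, computes its length and, given also $\tau$ in binary, computes its gate of index $\tau$, all in time polynomial in $n$ for each fixed $e$.

On a full shift nothing guarantees that the workspace is clean. The next lemma makes sure that a computation started on a bad workspace has no effect at all. It combines the reversible simulation of C. Bennett \cite{Be} with the use of borrowed bits from \cite{Ba}.

\begin{lem}\label{lem:circuit}
There is an explicit family of circuits $\Theta_{e,n}$, made of local gates and acting on two consecutive blocks of level $n$, with the following property. Suppose that $G$ is an involution of $\cB_{n+1}^2$ and that, for every $u\in\cB_{n+1}^2$, the machine $e$ on input $(1^n,u)$ outputs $G(u)$ in at most $2^{n/4}$ steps. If both blocks are clean, then $\Theta_{e,n}$ applies $G$ to their data and leaves all other bits unchanged. Otherwise it leaves all bits unchanged.
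\end{lem}

\begin{proof}
We first allow gates that are not local. Let $u$ be the data of the two blocks. We divide the work bits into a register $u'$ of the same size as $u$ and a remainder $w$.

\smallskip
\noindent{\it Step 1: Computing $G$.} Consider the table of the first $\lfloor2^{n/4}\rfloor$ steps of $e$ on input $(1^n,u)$. It has $O(2^{n/2})$ entries, each made of a number of bits that depends only on $e$. We build a circuit $P$ acting on $u$ and $w$ which, when $w=0$, writes this table in $w$ and does not change $u$. The first row is obtained by adding constants and bits of $u$, modulo $2$, to bits of $w$. Any other entry is a fixed function of at most three entries of the preceding row, and it is written by a copy of a fixed circuit with its own auxiliary bits. For large $n$ there are enough work bits. At the end, $G(u)$ stands at known positions of $w$.

Let $E$ be the circuit that runs $P$, adds the bits at these positions to $u'$ modulo $2$, and runs $P^{-1}$. Being conjugate to an involution, $E$ is an involution on the set of all states. It maps $(u,u',0)$ to $(u,u'+G(u),0)$.

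Let $S$ exchange $u$ and $u'$. Then $H=ESE$ is also an involution on the set of all states. Since $G^2=\id$, its three factors act by
$$
(u,0,0)\mapsto(u,G(u),0)\mapsto(G(u),u,0)\mapsto(G(u),0,0).
$$
So $H$ preserves the set of states where both blocks are clean, and hence its complement.

\smallskip
\noindent{\it Step 2: Testing the workspace.} Let $m=2^{n+1}$, let $c_1,\ldots,c_m$ be the negations of the work bits, and let $z_1,\ldots,z_m$ be spare bits. Let $R_1$ add $c_1$ to $z_1$, and for $i\ge2$ let $R_i$ add $c_iz_{i-1}$ to $z_i$. Put $U_1=R_1$ and $U_i=R_iU_{i-1}R_i$. By induction, whatever the values of the spare bits, $U_i$ adds $c_1\cdots c_j$ to $z_j$ for each $j\le i$. Thus $Z=U_mU_{m-1}$ flips $z_m$ if both blocks are clean, and does nothing else.

\smallskip
\noindent{\it Step 3: Combining the two.} Let $S'$ exchange $u$ and $u'$ when $z_m=1$ and do nothing otherwise. It uses one gate for each bit of $u$. Then $H'=ES'E$ acts as $H$ when $z_m=1$ and as the identity when $z_m=0$. Consider the circuit $ZH'ZH'$. If both blocks are clean, then $z_m$ is flipped twice and $H$ is applied exactly once. If not, then $z_m$ is never flipped, and $H$ is applied twice or not at all. This is the required behavior.

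\smallskip
\noindent{\it Step 4: Locality and explicitness.} We replace each gate by at most $3Q_n$ exchanges of adjacent bits, which bring its three arguments to the first three positions, followed by the gate and by the same exchanges in reverse order. Adding trivial gates, we use exactly $6Q_n+1$ local gates each time. This defines $\Theta_{e,n}$.

The circuit $P$ consists of a first row of gates followed by a double loop over the entries of the table, where we pad with trivial gates to give all entries the same number of gates. The circuits $S'$ and $U_i=R_i\cdots R_1\cdots R_i$, the addition to $u'$ and the lists of exchanges are simple loops. So $\Theta_{e,n}$ is a concatenation of a bounded number of nested loops of bounded depth, whose bounds are $2^{O(n)}$. The loop counters corresponding to an index $\tau$ are found by Euclidean divisions of integers with $O(n)$ digits, and the gate is obtained from them by elementary arithmetic. Hence the family is explicit.
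\end{proof}

Observe that $\Theta_{e,n}$ is built from the transition table of $e$, and that finding its gates never requires running $e$.

\subsection{The automorphism executing a circuit}
We form a list $\Gamma_{e,n}$ of local gates with positions in $\Z/Q_n\Z$. It consists of:
\begin{enumerate}[(i)]
\item the circuit $\Theta_{e,n}$;
\item the circuit $\Theta_{e,n}$ translated by $Q_n/2$;
\item a circuit applying $W$ to the data of both blocks, made local as in Step 4;
\item trivial gates, up to a total length of $T_n$.
\end{enumerate}
We call $n$ {\em admissible} for $e$ if $\Theta_{e,n}$ is defined, the first three parts have at most $T_n$ gates, and $Q_n,T_n\le2^{n^2}$. As $\log_2T_n=n^2/2+O(n)$, all large $n$ are admissible. For fixed $e$, admissibility is decidable in time polynomial in $n$.

Let $n$ be admissible. For $0\le\tau<T_n$, let the gate of index $\tau$ of $\Gamma_{e,n}$ be the permutation $\gamma_\tau$ applied at the positions $a_\tau,a_\tau+1,a_\tau+2$. We read a letter of $\cA_n$ as a triple made of an {\em address}, a {\em clock} and a {\em bit}, the first two being integers in $[0,2^{n^2})$. A letter is {\em proper} if its address is less than $Q_n$ and its clock is less than $T_n$. In a point of $\cA_n^\Z$, the sites $i$ and $i+1$ are {\em linked} if both letters are proper, their clocks are equal, and the second address is the first plus $1$ modulo $Q_n$. A triple of sites $(i,i+1,i+2)$ is {\em active} if $i+1$ is linked to both neighbors and the address at $i$ is $a_\tau$, where $\tau$ is their common clock. Two active triples that meet have the same clock, hence the same first address, and so they coincide.

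We define a map $C_{e,n}$ of $\cA_n^\Z$ as follows. It applies $\gamma_\tau$ to the bits of every active triple with clock $\tau$, and then it adds $1$ modulo $T_n$ to the clock of every proper letter. Both steps are invertible, so $C_{e,n}$ is an automorphism. This automorphism and its inverse have range at most $2$. For fixed $e$, their local rules are computable in time polynomial in $n$, because $T_n$ is and because the circuits are explicit. We set
$$F_{e,n}=\sigma^{-1}C_{e,n},$$
and we denote by $G_{e,n}$ the involution of $\cB_n^2$ associated to $F_{e,n}$ by Lemma \ref{lem:double} with $r=3$.

\subsection{Choice of the machine}
Consider the algorithm which, on input $(e,(1^n,u))$, outputs $G_{e,n+1}(u)$ if $n+1$ is admissible for $e$ and $u\in\cB_{n+1}^2$, and outputs $u$ otherwise. By what precedes, it takes polynomial time for each fixed $e$. We fix the machine $e$ given for this algorithm by the recursion theorem (Section \ref{subsec:comp}) and drop it from the notation.

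Elements of $\cB_{n+1}^2$ have $O(n^2)$ bits, so the running time of $e$ on $(1^n,u)$ is polynomial in $n$. Hence there is $n_0$ such that, for all $n\ge n_0$, the integer $n$ is admissible and $e$ computes $G_{n+1}(u)$ from $(1^n,u)$ in at most $2^{n/4}$ steps. Thus the conclusion of Lemma \ref{lem:circuit} holds for $\Theta_n$ and $G=G_{n+1}$.

\subsection{Proof of Proposition \ref{prop:tower}}
Fix $n\ge n_0$. Since $F_n$ and its inverse have range at most $3$, we have $s(F_n)\le3$. Take two points whose addresses and clocks are all $0$ and which differ in one bit. They have no linked sites, so they form a glider of velocity $0$ for $C_n$. Hence $1\in V(F_n)$. It remains to prove that
\begin{equation}\label{eq:goal}
s(C_n)\le\e_n\,s(F_{n+1})\qquad\text{and}\qquad V(C_n)\supseteq\e_nV(F_{n+1}).
\end{equation}
We use two systems of walls, one for bad workspaces and one for bad addresses or clocks.

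Let $\Psi$ be the following automorphism of the full shift whose letters are the blocks of level $n$. It applies $G_{n+1}$ to the data of every pair of adjacent clean blocks, and then applies $W$ to the data of every block. It is well defined because these applications of $G_{n+1}$ commute. Declare $k$ to be a wall if one of the blocks $k-1$ and $k$ is not clean. The map $\Psi$ does not change work bits and applies nothing across a wall, so this is a system of walls. On the points without walls, $\Psi$ is the product of $\widehat F_{n+1}$, acting on the data, and of the identity, acting on the spare bits. Lemmas \ref{lem:walls} and \ref{lem:double} give $s(\Psi)=s(F_{n+1})/18$ and $V(\Psi)\supseteq V(F_{n+1})/18$. So, if $\Phi$ denotes $\Psi$ read in pairs of blocks,
\begin{equation}\label{eq:Phi}
s(\Phi)=s(F_{n+1})/36\qquad\text{and}\qquad V(\Phi)\supseteq V(F_{n+1})/36 .
\end{equation}

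We turn to $C_n$. Declare $q$ to be a wall if the sites $q-1$ and $q$ are not linked. Links are preserved by $C_n$ and its inverse, and no active triple crosses a wall. So this is a system of walls for $C_n$. Let $Y$ be the set of points without walls.

Let $\kappa$ send a pair of blocks to the word of length $Q_n$ that carries their bits, with addresses $0,\ldots,Q_n-1$ and with clock $0$. On the image of $\kappa$, the map $C_n^{T_n}$ executes the gates of $\Gamma_n$ in order, each at all its translates by multiples of $Q_n$, and returns the clocks to $0$. The translates of part (i) act on disjoint intervals, and so do those of parts (ii) and (iii). By Lemma \ref{lem:circuit}, part (i) applies $G_{n+1}$ to the pairs of clean blocks $(2k,2k+1)$, and part (ii) applies it to the pairs of clean blocks $(2k+1,2k+2)$. Part (iii) applies $W$. Therefore
$$C_n^{T_n}\circ\kappa=\kappa\circ\Phi .$$

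In a point of $Y$, the address and the clock at one site determine those at all sites. Hence two asymptotic points of $Y$ have the same addresses and clocks, and some $\sigma^iC_n^t$ sends both into the image of $\kappa$. By Lemmas \ref{lem:walls} and \ref{lem:desub},
$$
s(C_n)=s(C_n|_Y)\le\frac{Q_n}{T_n}\,s(\Phi)\qquad\text{and}\qquad V(C_n)\supseteq\frac{Q_n}{T_n}\,V(\Phi).
$$
Since $Q_n/(36\,T_n)=\e_n$, these relations and \eqref{eq:Phi} give \eqref{eq:goal}. \qed

\section{Final remarks and questions}

\subsection{The set of possible speeds}
For an automorphism $\phi$ of a shift of finite type, the integer $D(\phi^t)$ can be found by inspecting finitely many words. So $s(\phi)=\inf_t D(\phi^t)/t$ is upper semicomputable, that is, it is the infimum of a computable sequence of rational numbers. This leaves a gap with Theorem \ref{theo:main}. In our construction the speed is also the supremum of a computable sequence of velocities, so a noncomputable value would need another mechanism.

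\begin{question}
Is every positive upper semicomputable real number the speed of an automorphism of a full shift? Is this true at least for computable numbers?
\end{question}

\subsection{Isolated irrational lines}
When $\lambda$ is irrational, the nonexpansive lines $i=\pm\lambda t$ of our examples are limits of rational nonexpansive lines, which come from the gliders of the successive levels. For general subshifts, Hochman \cite{Ho} obtains an irrational line as the only nonexpansive one.

\begin{question}
Is there an automorphism $\phi$ of an irreducible shift of finite type such that $N(\phi)$ has an isolated irrational point? Can $N(\phi)$ be reduced to one irrational number?
\end{question}

\end{document}
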